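\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\UH}{\mathit{UH}}
\newcommand{\Z}{\mathbb{Z}}

\title{Simple Data-Oblivious Algorithms for\\
Convex Hulls and All Nearest Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein, Goodrich, and Tamassia
that the convex hull of $n$ points in the plane can be constructed
data-obliviously in $O(n\log n)$ time. To find the common tangent of two
hulls, we test the middle edge on each side against all the candidates that
survive on the other side. This halves both arrays of candidates in every
round, so the search follows a fixed schedule and has linear total cost. The
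proof needs one elementary lemma, and no oblivious data structure or
simulation theorem. We also give a direct proof of the same authors'
$O(n\log n)$ bound for all nearest neighbors, by reducing that problem to a
constant number of sorts and scans. Both algorithms are deterministic.
\end{abstract}

\section{Introduction}
Many useful questions about locations involve points that belong to different
owners. Two organizations may want to know the outline of the region they
jointly cover, for example, while keeping secret the sites in its interior.
Eppstein, Goodrich, and Tamassia~\cite{egt} showed that several such
questions can be answered privately with $O(n\log n)$ basic operations. The
purpose of this paper is to obtain their main results by simpler arguments.

\subsection{Secure Computations}
In a \emph{secure two-party computation}, Alice and Bob evaluate a function
of their combined inputs and learn only their designated outputs. Assuming
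oblivious transfer, Yao's protocol does this for semi-honest parties and any
Boolean circuit, with communication proportional to the size of the circuit
for a fixed security parameter~\cite{lp}. The algorithmic task is therefore
to find a short sequence of operations that can be fixed before the data are
seen.

\subsection{Data-Oblivious Algorithms}
We use the model of~\cite{egt}. Data are handled only inside unit-cost
\emph{black boxes}, each with $O(1)$ inputs and outputs. A deterministic
algorithm is \emph{data-oblivious} if the black boxes it calls and the
addresses it accesses are determined by the input size. One such black box is
the \emph{selector}, which returns one of two records according to a hidden
bit. A \emph{scan} passes once through an array, applying a black box to each
entry and $O(1)$ registers.

The only algorithmic result we import, as do the authors of~\cite{egt}, is
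oblivious sorting: $n$ records from a totally ordered set can be sorted in
$O(n\log n)$ time by a sequence of compare-exchange operations that depends
only on~$n$~\cite{aks,zigzag}.

\subsection{Problems of Interest}
The input is a set $S$ of $n\ge2$ distinct points in the plane.
\begin{itemize}
\item \emph{Convex hull:} label each point with the hull edges above and
below it, or list the hull vertices in order, padded with blanks to
length~$n$.
\item \emph{All nearest neighbors:} find, for each point, another point of
$S$ at minimum Euclidean distance from it.
\item \emph{Closest pair:} find two points of $S$ at minimum distance.
\end{itemize}

\subsection{Related Prior Work}
Eppstein {\it et al.}~\cite{egt} construct convex hulls by
divide-and-conquer, in the manner of Preparata and Hong~\cite{ph}. We keep
their recursion, their representation of a hull, and their use of conditional
copying, and we replace their tangent search, which is the bulk of their
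proof. Pruning a set of candidates while preserving both ends of the tangent
is an idea of Kirkpatrick and Seidel~\cite{ks}. Blanton and Yuan~\cite{by}
study oblivious binary search in a single array, including protocols of
linear cost.

The shortest other route we know is to sort the points and run Graham's
scan~\cite{graham,andrew} on an oblivious stack with logarithmic amortized
cost. Such stacks come from the Turing machine simulation of Pippenger and
Fischer~\cite{pf}; see Zahur and Evans~\cite{ze} and Mitchell and
Zimmerman~\cite{mz}. That route moves the difficulty into the stack, which
needs a hierarchy of buffers, a schedule of transfers between levels, and an
invariant that excludes overflow and underflow. An optimal oblivious
RAM~\cite{optorama} could serve in place of the stack, but is far more
involved.

For nearest neighbors, Eppstein {\it et al.} adapt an algorithm of Callahan
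and Kosaraju~\cite{ck}. To do so they develop oblivious algorithms for
nearest larger values, list ranking, tree contraction, compressed quadtrees,
and well-separated pair decompositions. The recent massively parallel
algorithm of Oh and Shin~\cite{os} also uses the last two structures. We
borrow from~\cite{ck} the idea of asking, one direction at a time, which
points can have a given point as their nearest neighbor. Cheong, Vigneron,
and Yon~\cite{cvy} cover nearest-neighbor balls by quadtree boxes, as we do,
although they start with the neighbors already known. Our distance estimates
(Lemma~\ref{lem:scale}) use a known technique: the shifted quadtrees of
Bern~\cite{bern} and Chan~\cite{chan98}, searched by sorting as
in~\cite{lll,chan02} (see also~\cite{chj}).

\subsection{Our Results}
Section~\ref{sec:hull} is a complete proof of the convex hull
theorem~\cite[Theorem~3]{egt}. After the points are sorted, the algorithm is
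a recursion around one halving loop. Its only geometric operations are
coordinate comparisons and orientation tests, and it needs no general
position assumption.

Sections~\ref{sec:boxes} and~\ref{sec:ann}, which are independent of
Section~\ref{sec:hull}, prove the theorem on nearest neighbors and closest
pairs~\cite[Theorem~10]{egt}. We neither use nor reprove the five auxiliary
results listed above. In particular, we avoid the randomized list ranking
of~\cite{egt}, so our algorithm has no probability of failure.

\section{Oblivious Convex Hulls}
\label{sec:hull}
Sort the points from left to right into an array $A$, and write $p<q$ if $p$
precedes $q$. Assume for now that the $x$-coordinates are distinct. Let
$\UH(A)$ be the upper hull of $A$. We take its edges to be maximal segments,
so each point of $A$ is either on a given edge or strictly below that edge's
line. Following~\cite{egt}, we represent $\UH(A)$ by labeling each point $p$
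with the edge
\[
e(p)=(q,r)\quad\text{such that}\quad q\le p<r.
\]
A label holds copies of its two endpoints. The last point has a blank label.

\subsection{Background for the Approach}
Split $A$ into its first $\lceil n/2\rceil$ points, $A_1$, and the rest,
$A_2$. Exactly one edge $(u,v)$ of $\UH(A)$, the \emph{bridge}, has
$u\in A_1$ and $v\in A_2$. Any other edge has both ends in one half, and is
then an upper hull edge of that half as well. Thus $\UH(A)$ follows
$\UH(A_1)$ as far as $u$, crosses the bridge, and follows $\UH(A_2)$
from~$v$. Our task is to find $u$ and $v$ obliviously in linear time.

The usual bridge search~\cite{ovl} makes progress on one of the two hulls in
each step, but the data determine which one. The search in~\cite{egt} has the
same feature. It samples about $\sqrt n$ edges, classifies them by a case
analysis, shows that at least one side can be narrowed, and then runs through
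every order in which the narrowing might occur. We narrow both sides in every
round. We can afford to scan all surviving candidates to do so, since their
number then decreases geometrically. Unlike the survivors in~\cite{ks}, ours
are contiguous, so no median finding or compaction is needed.

\subsection{The Oblivious Convex Hull Method}
Say that a set of points \emph{blocks} an edge if one of the points is on or
above the line through the edge.

\begin{lemma}
\label{lem:block}
Suppose that $u\in X\subseteq A_1$ and $v\in Y\subseteq A_2$. An edge of
$\UH(A_1)$ is blocked by $Y$ if and only if it comes after $u$. An edge of
$\UH(A_2)$ is blocked by $X$ if and only if it comes before~$v$.
\end{lemma}

\begin{proof}
Let $(q,r)$ be an edge of $\UH(A_1)$, with line $\ell$. If it comes before
$u$, then it is an edge of $\UH(A)$, so all of $A_2$ is strictly below
$\ell$. If it comes after $u$, then $u<r<v$, and $u$ is on or below $\ell$.
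Were $v$ strictly below $\ell$, the bridge would pass strictly below $r$,
which is impossible. So $Y$ blocks the edge. The second claim is the mirror
image of the first.
\end{proof}

The algorithm is as follows. If $A$ has one point, give it a blank label.
Otherwise:
\begin{enumerate}
\item Label $A_1$ and $A_2$ recursively. Copy them, with their labels, into
arrays $X$ and $Y$, indexed from~$1$.
\item Repeat the following \emph{round} until $|X|=|Y|=1$.
\begin{enumerate}
\item If $|X|>1$, let $k=\lceil |X|/2\rceil$. Keep the first $k$ entries of
$X$ if $Y$ blocks $e(X[k])$, and the last $k$ entries otherwise.
\item If $|Y|>1$, let $k=\lceil |Y|/2\rceil$. Keep the last $k$ entries of
$Y$ if $X$ blocks $e(Y[k])$, and the first $k$ entries otherwise.
\end{enumerate}
\item Scan $A$, giving the label $(X[1],Y[1])$ to each point $p$ with
$X[1]\le p<Y[1]$.
\end{enumerate}

For correctness, we check that $u\in X$ and $v\in Y$ throughout. In
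Step~2(a) we have $k<|X|$, so $e(X[k])$ is not blank. Since $u$ is a vertex
of $\UH(A_1)$, this edge comes after $u$ exactly when $u\le X[k]$. By
Lemma~\ref{lem:block}, then, we keep the first $k$ entries if $u$ is among
them. Otherwise $u$ is among the last $|X|-k\le k$ entries, and again it is
kept. Likewise, in Step~2(b), the edge $e(Y[k])$ comes before $v$ exactly
when $Y[k]<v$, so $v$ is kept. Hence Step~3 installs the bridge. The points
before $u$, and those from $v$ onward, already have their correct labels.

For obliviousness, note that the lengths of $X$ and $Y$ never depend on the
data. Step~2(a) reads $X[k]$ and scans all of $Y$ to compute a hidden bit
$b$, the OR of $|Y|$ orientation tests. It then fills a new array with $k$
selectors:
\[
X'[i]\gets\bigl(\text{if $b$ then $X[i]$ else $X[|X|-k+i]$}\bigr),
\qquad i=1,\dots,k.
\]
Step~2(b) is implemented in the same way.

A round takes $O(|X|+|Y|)$ time, and after $j$ rounds both lengths are at
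most $\lceil n/2^j\rceil$. The rounds therefore take $O(n)$ time together,
and the whole recursion takes time
\[
T(n)=T(\lceil n/2\rceil)+T(\lfloor n/2\rfloor)+O(n)=O(n\log n).
\]

To allow equal $x$-coordinates, sort lexicographically and read ``$w$ is on
or above the line through $(q,r)$'' as $\det(r-q,w-q)\ge0$. For small
$\varepsilon>0$, the shear $(x,y)\mapsto(x+\varepsilon y,y)$ preserves these
determinants and turns the lexicographic order into a strict left-to-right
order. The algorithm thus behaves exactly as on the sheared points, and finds
the clockwise hull chain from the first point to the last. Running it on the
points rotated by $180^\circ$ gives the other chain.

A point is a hull vertex exactly when it is the first endpoint of one of its
two labels, and it is on the hull boundary exactly when it lies on one of
them. If a padded list is wanted, we blank the non-vertices and sort by chain
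and by order along the chain. This proves the main theorem.

\begin{theorem}
\label{thm:hull}
The convex hull of any set of $n$ points in the plane can be constructed by a
deterministic data-oblivious algorithm in $O(n\log n)$ time.
\end{theorem}

Yao's protocol now gives the application in~\cite{egt}. As in that paper, the
unit of communication is the cost of simulating one black box.

\begin{corollary}
Two parties who hold $n$ distinct points between them can each securely learn
which of their own points are on the joint convex hull, using $O(n\log n)$
communication.
\end{corollary}

\section{Quadtree Boxes and Distance Estimates}
\label{sec:boxes}
We turn to nearest neighbors. A \emph{box} is a square
$[is,(i+1)s)\times[js,(j+1)s)$ inside $[0,1)^2$, where $i$ and $j$ are
integers and the \emph{side} $s$ is a power of two. Any two boxes are nested
or disjoint. Shuffling the bits of the two coordinates defines the
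\emph{interleaving order} on $[0,1)^2$, in which each box is an interval.

As in the quadtree construction of~\cite{egt}, a black box may compare two
points in this order and find the smallest box containing both. We also find
the box of side $s$ containing a given point, by truncating its coordinates.
(This adds no power, since the smallest dyadic interval containing $x$ and
$x+s$ has midpoint $s\lfloor x/s\rfloor+s$.)

Using two scans, scale and translate $S$ into $[0.30,0.31]^2$. Let $d(p)$ be
the distance from $p$ to a nearest neighbor, so that $d(p)<0.015$. We first
estimate $d(p)$ by the shifting method of~\cite{chan98,lll,chan02}.

\begin{lemma}
\label{lem:scale}
With $O(1)$ sorts and scans, we can compute for every $p\in S$ a power of
two, $s(p)$, such that $3s(p)\le d(p)\le46s(p)$.
\end{lemma}

\begin{proof}
Sort each of the three copies $S+(j/3,j/3)$, for $j=0,1,2$, in interleaving
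order. Let $t(p)$ be the least side of a box that contains a copy of $p$ and
another point of the same copy of $S$. Because boxes are intervals, the other
point can be taken to be adjacent to $p$ in the sorted order. So we obtain
all values $t(p)$ by scanning the copies, sorting them back into input order,
and taking minima. Clearly $d(p)\le\sqrt2\,t(p)$.

Let $q$ be a nearest neighbor of $p$, and let $t$ be the power of two with
$3d(p)<t\le6d(p)$. In unshifted coordinates, the grid of side $t$ for copy
$j$ has its lines at $t\Z-j/3$. Since $1/t$ is an integer prime to $3$, these
three sets partition $(t/3)\Z$. As $\|p-q\|<t/3$, at most one of the three
grids separates $p$ from $q$ by a vertical line, and at most one by a
horizontal line. In a remaining grid they share a box, so $t(p)\le6d(p)$.
Take $s(p)=t(p)/32$, and note that $32\sqrt2<46$.
\end{proof}

An \emph{offset} is a vector $z\in\{-46,\dots,46\}^2$. Let $B_z(p)$ be the
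box of side $s(p)$ containing $p+s(p)z$; this point is in the unit square
because $46s(p)<0.23$. A point $q$ may lie in many boxes with the same
offset. The next lemma shows that only the smallest one matters.

\begin{lemma}
\label{lem:inner}
If $q$ is a nearest neighbor of $p$, then $q\in B_z(p)$ for some offset $z$.
Moreover, every $p'\in S\setminus\{p\}$ with $q\in B_z(p')$ has $s(p')>s(p)$.
\end{lemma}

\begin{proof}
Put $s=s(p)$. For the first claim, take
$z=\lfloor q/s\rfloor-\lfloor p/s\rfloor$ coordinatewise, which is an offset
because $\|q-p\|\le46s$. For the second, put $s'=s(p')$ and write $q-p=sa$
and $q-p'=s'a'$. Both $a$ and $a'$ differ from $z$ by less than $1$ in each
coordinate, so $\|a-a'\|<2\sqrt2<3\le\|a\|$. If $s'\le s$, then
\[
\|p'-p\|=\|sa-s'a'\|\le(s-s')\|a\|+s'\|a-a'\|<s\|a\|=d(p),
\]
contrary to the definition of $d(p)$.
\end{proof}

\section{Closest Pairs and All Nearest Neighbors}
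\label{sec:ann}
It remains to find, for each point and each offset, a smallest box containing
the point. We use the standard device of matching parentheses by sorting on
their depth. After computing the values $s(p)$, we do the following for each
offset~$z$.
\begin{enumerate}
\item Make a record for each point of $S$. For each box $B_z(p)$, make two
more records, an opening and a closing parenthesis, which hold the box and
the \emph{tag}~$p$.
\item Sort these $3n$ records by the following rule, regarding a point as a
box of side zero. Records of disjoint boxes follow the interleaving order of
their lower left corners. A box opens before it closes, and the records of
any box inside it go between its two parentheses. Equal boxes are nested
according to the input order of their tags.
\item Scan the list to give each record its position and its \emph{depth},
the number of opening parentheses minus the number of closing parentheses up
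to and including that record.
\item Sort by depth, breaking ties by position. Scan the result, keeping the
tag $p$ of the latest opening parenthesis in a register. At the record of a
point $q$, output $(p,q)$ if $p$ is defined and $p\ne q$. In all other cases,
output a blank.
\end{enumerate}
The order in Step~2 is that of a depth-first traversal of the containment
forest of the boxes. Hence the parentheses are properly nested, and those
enclosing a point $q$ belong to precisely the boxes containing $q$. If $q$
has depth $k\ge1$, the innermost of these boxes is opened by the last opening
parenthesis of depth $k$ before $q$. Step~4 therefore pairs $q$ with the tag
of a smallest box containing it.

By Lemma~\ref{lem:inner}, whenever $q$ is a nearest neighbor of $p$, the pair
$(p,q)$ is output for some offset. Also, every pair that is output consists
of two distinct points of $S$. So we concatenate the outputs for all offsets
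and sort them by $p$ and then by $\|p-q\|$. The first pair for each $p$ gives
a nearest neighbor of $p$. A scan blanks the other pairs, a sort moves the
$n$ answers to the front, and a final scan finds a closest pair among them.

There are $O(1)$ offsets, so we have used $O(1)$ sorts and scans, on arrays
whose lengths are $O(n)$ and depend only on $n$. This proves the second
theorem, and Yao's protocol gives its corollary.

\begin{theorem}
\label{thm:ann}
All nearest neighbors and a closest pair of any set of $n$ points in the
plane can be found by a deterministic data-oblivious algorithm in
$O(n\log n)$ time.
\end{theorem}

\begin{corollary}
Two parties who hold $n$ distinct points between them can securely compute a
closest pair, or the nearest neighbors of their own points, using
$O(n\log n)$ communication.
\end{corollary}

\section{Conclusion}
Given oblivious sorting, both main theorems of~\cite{egt} have short and
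direct proofs. We close with two questions that these proofs suggest.
\begin{itemize}
\item The hull algorithm has small constants: for $n$ a power of two, it uses
fewer than $\frac32n\log_2n$ orientation tests per chain. The
nearest-neighbor algorithm, whose constants we have not optimized, uses
$93^2$ offsets. How far can this number be reduced?
\item Can convex hulls also be constructed with only a constant number of
sorts and scans?
\end{itemize}

\end{document}
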